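\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The variance of divisor sums]{The variance of divisor sums: individual moduli and the dual range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variance of $d_k(n)$, $n\le q^c$, over the reduced classes modulo $q$. Using the Riemann hypothesis for Dirichlet $L$-functions, we prove the conjectured asymptotic for almost every individual modulus when $c\le 3/2$ or $c\ge k-3/2$, and on average when $c\le 2$ or $c\ge k-2$. The results hold for every $k\ge3$, with sharp cut-offs.
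\end{abstract}

\maketitle

\section{Introduction}

Let $d_k(n)$ be the coefficient of $n^{-s}$ in $\zeta(s)^k$, and let
\[
v_k(q;X):=\sum_{\substack{a\bmod q\\(a,q)=1}}\Big|\sum_{\substack{n\le X\\ n\equiv a\ (q)}}d_k(n)-\frac1{\phi(q)}\sum_{\substack{n\le X\\(n,q)=1}}d_k(n)\Big|^2 .
\]
For $k=2$, variances of this kind were evaluated by Lau and Zhao \cite{LZ}, and we fix $k\ge3$ throughout. The function field work of Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KRRR} leads to the following prediction, formulated in \cite{RS}.

\begin{conjecture}\label{conj}
If $q\to\infty$ and $\log X/\log q\to c\in(0,k)$, then
\[
v_k(q;X)\sim a_k(q)\gamma_k(c)X(\log q)^{k^2-1}.
\]
\end{conjecture}

Here
\[
a_k(q):=\lim_{s\to1^+}(s-1)^{k^2}\sum_{(n,q)=1}\frac{d_k(n)^2}{n^s}\asymp\Big(\frac{\phi(q)}q\Big)^{k^2},
\]
and we write $\widetilde a_k$ for the mean value of $a_k(q)$. With $\delta_c$ the Dirac mass at $c$,
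\begin{equation}\label{gamma}
\gamma_k(c):=\frac1{k!\prod_{j<k}j!^2}\int_{[0,1]^k}\delta_c(w_1+\dots+w_k)\prod_{i<j}(w_i-w_j)^2\,d^kw .
\end{equation}
This piecewise polynomial is positive on $(0,k)$ and is unchanged by $c\mapsto k-c$. Accordingly we put
\[
c^*:=\min(c,k-c).
\]

For an individual modulus the conjecture is elementary when $c<1$. Nguyen \cite{Ng} proved a smoothed form for $k-1<c<k$, following Kowalski and Ricotta \cite{KR} and Lester \cite{Le}. In these cases $c^*<1$, and only diagonal terms contribute.

Rodgers and Soundararajan \cite{RS} went beyond the diagonal by smoothing the sum over $n$ and averaging smoothly over all $q\asymp Q$. They obtained the range $c<1+2/k$ unconditionally, and the range $c<2$ on the Generalized Riemann Hypothesis (GRH). They also proposed the dual range $c>k-2$, pointing to imprimitive characters as the complication, and they raised the problem of sharp cut-offs. Related results on average include the lower bound of Harper and Soundararajan \cite{HS}, the arithmetic variance of de la Bret\`eche and Fiorilli \cite{BF}, and the automorphic analogue of Sun and Zhang \cite{SZ}.

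By GRH we mean that all non-trivial zeros of all Dirichlet $L$-functions have real part $1/2$. A proof was announced by Alp\"oge in November 2026, and formal verifications have been reported (see \cite{GRH}). Granting that proof, the range $c<2$ of \cite{RS} is unconditional, and so is everything below. We have not examined it, and we keep the hypothesis visible in our statements.

Our first result adds to \cite{RS} the dual range, both endpoints and sharp cut-offs. It also shows that the prediction remains accurate to high order as one leaves this range. Let $\kappa:=\lceil k^2/2\rceil-2$.

\begin{theorem}\label{T1}
Assume GRH and fix $\delta>0$. As $Q\to\infty$, uniformly for $X=Q^c$ with $\delta\le c\le k-\delta$,
\[
\sum_{Q<q\le2Q}v_k(q;X)=\widetilde a_k\Big(\gamma_k(c)+O_k\big(\max(0,c^*-2)^{\kappa}\big)+o(1)\Big)QX(\log Q)^{k^2-1}.
\]
In particular Conjecture \ref{conj} holds on average for $c\in(0,2]\cup[k-2,k)$.
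\end{theorem}

Thus the average has the conjectured order of magnitude for $c^*\le2+\eta_k$, with some $\eta_k>0$. Our second result removes the average.

\begin{theorem}\label{T2}
Assume GRH, and fix $1\le c_0<3/2$ and $\delta,\eps>0$. There is a set of moduli, with $O(Q^{c_0-1/2+\eps})$ elements up to $Q$, such that every $q\ge2$ outside it satisfies
\[
v_k(q;q^c)=a_k(q)\gamma_k(c)\,q^c(\log q)^{k^2-1}\big(1+O((\log q)^{-1+\eps})\big)
\]
simultaneously for all $c$ with $\delta\le c^*\le c_0$. When $c_0=1$ there are no exceptions.
\end{theorem}

\begin{corollary}\label{cor}
Assume GRH. There is a set of integers of density one, containing almost all primes, along which Conjecture \ref{conj} holds for every $c\in(0,3/2]\cup[k-3/2,k)$.
\end{corollary}

The closest precedent we know is the work of Friedlander and Goldston \cite{FG}, who on GRH evaluated the variance of the primes for almost all $q>X^{3/4+\eps}$, corresponding to $c<4/3$. Between $c^*=3/2$ and $c^*=2$ we still need an average, but a short one suffices.

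\begin{theorem}\label{T3}
Assume GRH, fix $\delta,\eps>0$, and let $X=Q^c$ with $\delta\le c^*\le2-\delta$. Then
\[
\sum_{q\in\mathcal A}v_k(q;X)=\gamma_k(c)X(\log Q)^{k^2-1}\big(1+O((\log Q)^{-1+\eps})\big)\sum_{q\in\mathcal A}a_k(q)
\]
in each of the following cases.
\begin{enumerate}
\item[(i)] $\mathcal A\subset[Q,2Q]$ is any arithmetic progression with at least $Q^{c^*-1+\delta}$ terms.
\item[(ii)] $\mathcal A=(y,y+H]\cap\Z$, where $\max(1,Q^{2c^*-3+\delta})\le H\le Q$, and $y\in[Q,2Q]$ lies outside a set of measure $O(Q^{1-\delta/200})$.
\end{enumerate}
\end{theorem}

We do not reach the full conjecture: for $k\ge5$ we have no asymptotic when $2<c<k-2$. That range is tied to the tenth and higher moments of Dirichlet $L$-functions, whereas the asymptotic large sieve has reached the sixth and eighth \cite{CIS,CL,CLMR}.

The proofs rest on two observations. First, $v_k(q;X)$ is a Fourier transform of a shifted moment of $L$-functions (compare \cite{BC}). Szab\'o's bound for such moments shows that only shifts differing by about $1/\log q$ matter. At this scale gamma factors and missing Euler factors are essentially constant. Hence, for each $q$, the normalized variance is smooth in $c$ and symmetric under $c\mapsto k-c$.

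Second, after the Hardy--Littlewood main terms are removed, the variance is an integral against a function $E(\alpha)$ on the circle. GRH bounds the mass of $|E|$ near the fractions with any one denominator. A mean square over $q$ leads to pairs $(\alpha,\beta)$ satisfying a short linear relation. By the geometry of numbers such a pair has an unusually small common denominator, and so these pairs carry little mass.

Section \ref{sec:sym} treats smoothness and symmetry. In Section \ref{sec:dec} we decompose the variance, and Sections \ref{sec:main} and \ref{sec:err} deal with the main terms and the error term. The theorems are deduced in Section \ref{sec:final}.

From now on GRH is assumed, $\delta$ is small, $Q$ is large, and
\[
\cL:=\log Q,\qquad Q\le q\le4Q,\qquad X=Q^c.
\]
Implied constants may depend on $k,\delta,\eps$, and $\eps$ may change from line to line. We freely use the Lindel\"of bound for $L(s,\chi)$ in $\Re s\ge1/2$, and for $1/\zeta(s)$ in $\Re s\ge3/4$. We write $c_r(n)$ for the Ramanujan sum and $\|x\|$ for the distance from $x$ to $\Z$. A tilde on a function denotes its Mellin transform, and a hat its Fourier transform. Separating the primes $p\le\cL$ from the rest gives
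\begin{equation}\label{pq}
\sum_{p\mid q}\frac{\log p}p\ll\log\cL,\qquad \sum_{p\mid q}p^{-1+2/\log\cL}\ll\log\log\cL .
\end{equation}

\section{Smoothness and symmetry of the variance}\label{sec:sym}

We need the following case of a theorem of Szab\'o \cite[Theorem 1]{Sz}, which rests on the method of Soundararajan \cite{So} and Harper \cite{Ha}.

\begin{proposition}\label{szabo}
Fix $A>0$. For large $d$ and $|t_1|,|t_2|\le d^A$,
\[
\sum_{\substack{\chi\bmod d\\ \chi\ \mathrm{primitive}}}|L(\tfrac12+it_1,\chi)L(\tfrac12+it_2,\chi)|^k\ll_A\phi(d)\big(G(|t_1-t_2|)\log d\big)^{k^2/2},
\]
where $G(u)=\min(\log d,1/u)$ for $u\le10$, and $G(u)=\log\log u$ for $10<u\le 2d^A$.
\end{proposition}

Imprimitive characters will be accounted for by
\[
\xi(q):=\sum_{\ell\mid q}\frac{\log2\ell}{\phi(\ell)}\prod_{p\mid\ell}(1+p^{-1/2})^{2k}.
\]
This function is bounded on the primes and has bounded mean value. Moreover $q/\phi(q)\ll\xi(q)\ll\cL^\eps$, the upper bound following from \eqref{pq} and $\log2\ell\ll\ell^{1/\log\cL}\log\cL$.

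Choose a smooth function $0\le\Psi\le1$, supported in $[\cL^{-2},1]$ and equal to $1$ on $[2\cL^{-2},1-\cL^{-2}]$, with $\int|\Psi'|=2$ and $\Psi^{(j)}\ll_j\cL^{2j}$. Put $f(n):=d_k(n)\Psi(n/X)$, and let $V_k(q;X)$ be the variance of $f$, defined in the same way as $v_k(q;X)$.

\begin{lemma}\label{sym}
For each $q\in[Q,4Q]$ there is a smooth real function $F_q$ with the following properties.
\begin{enumerate}
\item[(i)] For $\delta\le c\le k$, both $v_k(q;X)$ and $V_k(q;X)$ equal $X\cL^{k^2-1}\big(F_q(c)+O(\cL^{-1+\eps})\big)$.
\item[(ii)] $F_q^{(j)}(c)\ll_k\xi(q)$ for $0\le j\le\kappa$.
\item[(iii)] $F_q(c)=F_q(k-c)+O(\cL^{-1+\eps})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_j=\frac12+it_j$ with $|t_j|\le Q^{2k}$, and let $q/\ell_\chi$ be the conductor of $\chi\bmod q$. Apply Proposition \ref{szabo} to each conductor $d\ge\sqrt q$, noting that $\phi(d)/\phi(q)\le1/\phi(q/d)$. Use the Lindel\"of bound for the $O(q^{1/2+\eps})$ remaining characters. This gives
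\begin{equation}\label{mom}
\sum_{\chi\ne\chi_0}\frac{\log2\ell_\chi}{\phi(q)}|L(s_1,\chi)L(s_2,\chi)|^k\ll
\begin{cases}
\xi(q)\cL^{k^2}(1+\cL|t_1-t_2|)^{-k^2/2},&|t_1-t_2|\le1,\\
\cL^{k^2/2+\eps},&|t_1-t_2|>1.
\end{cases}
\end{equation}
By orthogonality and Perron's formula,
\begin{equation}\label{perron}
\frac{v_k(q;X)}X=\frac1{4\pi^2\phi(q)}\sum_{\chi\ne\chi_0}\iint_{|t_1|,|t_2|\le Q^{2k}}L(s_1,\chi)^k\overline{L(s_2,\chi)}^k\,\frac{Q^{ic(t_1-t_2)}}{s_1\overline{s_2}}\,dt_1dt_2+O(1).
\end{equation}
The region $|t_1-t_2|>1$ contributes $O(\cL^{k^2/2+2+\eps})$, which is $O(\cL^{k^2-2})$ because $k\ge3$. Define $\cL^{k^2-1}F_q(c)$ to be the contribution of $|t_1-t_2|\le1$. Interchanging $t_1$ and $t_2$ shows that $F_q$ is real, and (i) holds for $v_k$. Since $\kappa<k^2/2-1$, differentiating under the integral and using \eqref{mom} gives (ii).

For $V_k$ we have \eqref{perron} with $\widetilde\Psi(s_j)$ in place of $1/s_j$. On the critical line
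\[
\widetilde\Psi(s)-1/s\ll\min(\cL^{-1},|s|^{-1})\le\cL^{-1+\eps}|s|^{-\eps},
\]
and so \eqref{mom} gives the rest of (i).

The functional equation of the inducing character shows that $\overline{L(\frac12+it,\chi)}=e^{i\vartheta_\chi(t)}L(\frac12+it,\chi)$ with $\vartheta_\chi$ smooth and real. By Stirling's formula, and a trivial estimate for the Euler factors at $p\mid\ell_\chi$,
\[
\vartheta_\chi'(t)=\cL+O\big(\log2\ell_\chi+\log(2+|t|)\big).
\]
Hence conjugation turns the integrand of $F_q(c)$ into that of $F_q(k-c)$, multiplied by
\[
1+O\big(|t_1-t_2|\log(2\ell_\chi)\log(2+|t_1|)\big).
\]
By \eqref{mom} the error contributes $O(\xi(q)/\cL)$ to $F_q$, which proves (iii).
\end{proof}

\section{Decomposing the variance}\label{sec:dec}

In Sections \ref{sec:dec}--\ref{sec:err} we suppose, unless stated otherwise, that
\[
Q\le X\le Q^{2-\delta},\qquad R:=X/Q.
\]

\subsection{Local densities}
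For $|s|\le1/20$ and $x\in\Z_p$ of valuation $v$, put
\[
\omega_{p,s}(x):=(1-p^{-1-s})^k(1-p^{-1})^{-1}d_k(p^v)p^{-vs}.
\]
This has integral $1$ for the Haar probability measure. For $g,r\ge1$ define
\[
A_{g,r}(s):=\prod_p\int_{\Z_p}\omega_{p,s}(gx)\,e\big(x/p^{v_p(r)}\big)\,dx,\qquad A_r:=A_{1,r}.
\]
Only the primes dividing $gr$ contribute. The average of $e(x/p^j)$ over the $x$ of valuation $v$ is $c_{p^j}(p^v)/\phi(p^j)$. This is $1$ if $v\ge j$, is $-1/(p-1)$ if $v=j-1$, and is $0$ otherwise. It follows that
\begin{equation}\label{Abound}
A_{g,r}(s)\ll\frac{d_2(gr)^{O(1)}(gr)^{|s|}}r,\qquad A_p(s)=\frac{kp^{-s}-1}p+O(p^{-2+2|s|}),
\end{equation}
and, on comparing Euler products, that for $\Re s>0$
\begin{equation}\label{Aseries}
\sum_n d_k(gn)\frac{c_r(n)}{\phi(r)}n^{-1-s}=g^s\zeta(1+s)^kA_{g,r}(s).
\end{equation}

\subsection{Removing the major arc terms}
For $g\le4Q$ write $N:=X/g$ and $Q_g:=Q/g$, so that $N=RQ_g$. Suppressing $g$ from the notation where convenient, set
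\begin{gather*}
S(\alpha):=\sum_nf(gn)e(n\alpha),\qquad M_r(\beta):=\int w_{g,r}(y)e(\beta y)\,dy,\\
w_{g,r}(y):=\Psi(y/N)\Res_{s=0}\zeta(1+s)^kA_{g,r}(s)(gy)^s.
\end{gather*}
By \eqref{Abound} and partial integration, for each fixed $j$,
\begin{equation}\label{Mbound}
w_{g,r}(y)\ll\frac{(Xr)^\eps}r,\qquad M_r(\beta)\ll_j(Xr)^\eps\frac Nr(1+N|\beta|)^{-j}.
\end{equation}
Define the periodic function
\[
E_g(\alpha):=|S(\alpha)|^2-\sum_{r\le\sqrt N}\ \sum_{\substack{b\in\Z\\(b,r)=1}}|M_r(\alpha-b/r)|^2 .
\]
Its Fourier coefficients are
\begin{equation}\label{Ehat}
\widehat E_g(h)=\sum_nf(gn)f(gn+gh)-\sum_{r\le\sqrt N}c_r(h)\int w_{g,r}(y)w_{g,r}(y+h)\,dy,
\end{equation}
and every term here vanishes when $|h|\ge N$. If $h\neq0$, then $|c_r(h)|\le(r,h)$ and \eqref{Mbound} allow us to extend the sum to all $r$ at a cost of $O(X^\eps\sqrt N)$.

Now expand the square in $V_k(q;X)$, and in the off-diagonal terms detect $(n,q)=1$ by M\"obius inversion. Using \eqref{Ehat} with $h=qj/g$ and $0<|j|<R$, and noting that $RX^{1/2+\eps}\ll X$, we obtain
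\begin{equation}\label{dec}
V_k(q;X)=\mathcal D+\mathcal M-\mathcal B+\cE(q;X)+O(X),
\end{equation}
where
\begin{gather*}
\mathcal D:=\sum_{(n,q)=1}f(n)^2,\qquad \mathcal B:=\frac1{\phi(q)}\Big(\sum_{(n,q)=1}f(n)\Big)^2,\\
\mathcal M:=\sum_{g\mid q}\mu(g)\sum_{j\ne0}\sum_{r\ge1}c_r(qj/g)\int w_{g,r}(y)w_{g,r}(y+qj/g)\,dy,\\
\cE(q;X):=\sum_{g\mid q}\mu(g)\cE_g(q/g),\qquad \cE_g(n):=\sum_{j\ne0}\widehat E_g(nj).
\end{gather*}

\section{Diagonal and off-diagonal asymptotics}\label{sec:main}

No averaging over $q$ is needed in this section. Let $\zeta_q(s):=\zeta(s)\prod_{p\mid q}(1-p^{-s})$. By \eqref{pq},
\begin{equation}\label{zq}
\zeta_q(1+s)=\frac{\phi(q)}{qs}\big(1+O(\cL^{-1+\eps})\big)\qquad(|s|\le5/\cL).
\end{equation}

\begin{lemma}\label{diag}
For $\delta\le c\le2$ we have
\[
\mathcal D=a_k(q)\frac{c^{k^2-1}}{(k^2-1)!}X\cL^{k^2-1}+O(X\cL^{k^2-2+\eps}).
\]
\end{lemma}

\begin{proof}
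We argue as in \cite[Proposition 5]{RS}. The series $\sum_{(n,q)=1}d_k(n)^2n^{-1-s}$ is $\zeta_q(1+s)^{k^2}$ times a function analytic and bounded in $\Re s\ge-1/4$. Mellin inversion and a shift to this line leave an error $O(X^{3/4+\eps})$ and the residue at $s=0$. Compute the residue on the circle $|s|=1/\cL$. There the series is $a_k(q)s^{-k^2}+O(\cL^{k^2-1+\eps})$ by \eqref{zq}, while $\widetilde{\Psi^2}(1+s)=1+O(1/\cL)$.
\end{proof}

Following \cite{RS}, let
\[
P_k(c):=\Res_{z=0}\ \Res_{s_1=s_2=0}\ e^{z+c(s_1+s_2-z)}\frac{(s_1-z)^k(s_2-z)^k}{z^2s_1^ks_2^k(s_1+s_2-z)^{k^2}}.
\]
It is proved in \cite[\S4.4.3]{KRRR} and \cite[Lemma 6]{RS}, respectively, that
\begin{equation}\label{gP}
\gamma_k(c)=\frac{c^{k^2-1}}{(k^2-1)!}\quad(0<c\le1),\qquad \gamma_k(c)=\frac{c^{k^2-1}}{(k^2-1)!}+P_k(c)\quad(1\le c<2).
\end{equation}
The appearance of $P_k$ in a sum over major arcs, as in Step 3 below, was observed in \cite{BF}.

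\begin{lemma}\label{off}
We have $\mathcal M-\mathcal B=a_k(q)P_k(c)X\cL^{k^2-1}+O(X\cL^{k^2-2+\eps})$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Summing over $g$.}
The function $x\mapsto\omega_{p,s}(gx)$ is invariant under multiplication by units. Parseval's identity on each $\Z_p$ therefore gives, for $h\ne0$,
\[
\sum_rc_r(h)A_{g,r}(s_1)A_{g,r}(s_2)=g\prod_p\int_{g\Z_p}\omega_{p,s_1}(x)\omega_{p,s_2}(x+gh)\,dx .
\]
Take $gh=qj$. The factor $g$ disappears when we rescale $y$ by $g$ in $\mathcal M$. Summing against $\mu(g)$ then restricts the integral at each $p\mid q$ to $\Z_p^\times$, where it equals $(1-p^{-1-s_1})^k(1-p^{-1-s_2})^k(1-p^{-1})^{-1}$. Applying Parseval again at the other primes, we find
\[
\mathcal M=\frac q{\phi(q)}\sum_{(r,q)=1}\sum_{j\ne0}c_r(j)G_r(qj),\qquad G_r(h):=\int u_r(x)u_r(x+h)\,dx,
\]
where
\[
u_r(x):=\Psi(x/X)\sigma_r(x),\qquad \sigma_r(x):=\Res_{s=0}\zeta_q(1+s)^kA_r(s)x^s.
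\]
By Poisson summation, $\sum_{j\in\Z}c_r(j)G_r(qj)=q^{-1}\sum_{(n,r)=1}|\widehat u_r(n/qr)|^2$. The term $n=0$ occurs only for $r=1$. Since $\sum_{(n,q)=1}f(n)=\widehat u_1(0)+O(X^{1/2+\eps})$, this term cancels $\mathcal B$ up to $O(X)$. Hence
\[
\mathcal M-\mathcal B=\frac q{\phi(q)}\sum_{(r,q)=1}J_r+O(X),\qquad J_r:=\frac1q\sum_{\substack{n\ne0\\(n,r)=1}}\Big|\widehat u_r\Big(\frac n{qr}\Big)\Big|^2-\phi(r)G_r(0).
\]

\textbf{Step 2: Truncating at $r=R$.}
Let $B_r^2$ be $\cL^{2k-2}$ times the average of $|A_r(s)|^2$ over $|s|=1/\cL$. Then $u_r\ll B_r$ and $\int|u_r'|\ll B_r$. For $s$ on this circle, consider the multiplicative function $r^2|A_r(s)|^2$. By \eqref{Abound} it is $j^{O(1)}$, up to a constant, at prime powers $p^j\le Q^2$. At primes $p\le Q^2$ it is $(k-1)^2+O(\cL^{-1}\log p+1/p)$. The standard upper bound for non-negative multiplicative functions \cite[Theorem 2.14]{MV} now gives
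\begin{equation}\label{Br}
\sum_{r\le Y}r^2B_r^2\ll Y\cL^{2k-2}\cL^{(k-1)^2-1}=Y\cL^{k^2-2}\qquad(1\le Y\le Q^2).
\end{equation}
For $r\le R$, the bound $\widehat u_r(\beta)\ll B_r/|\beta|$ yields
\[
J_r=-\phi(r)(1-r/R)G_r(0)+O(Qr^2B_r^2).
\]
By \eqref{Br} these errors sum to $O(X\cL^{k^2-2})$.

For $r>R$ we have $qr>X$, so $q^{-1}\sum_{n\in\Z}|\widehat u_r(n/qr)|^2=rG_r(0)$ and $J_r\ll rXB_r^2$. Thus, for fixed $C$, the range $R<r\le R\cL^C$ contributes $O(X\cL^{k^2-2}\log\cL)$. For larger $r$ we use
\[
J_r=\sum_{0<|j|<R}c_r(j)G_r(qj)\ll d_2(r)RXB_r^2 .
\]
By \eqref{Abound} these terms sum to $O(X)$ if $C$ is large. Therefore
\begin{equation}\label{MB}
\mathcal M-\mathcal B=-\int\Psi(x/X)^2\Sigma(x)\,dx+O(X\cL^{k^2-2+\eps}),
\end{equation}
where
\[
\Sigma(x):=\frac q{\phi(q)}\sum_{\substack{r\le R\\(r,q)=1}}\phi(r)\Big(1-\frac rR\Big)\sigma_r(x)^2 .
\]

\textbf{Step 3: Evaluating $\Sigma(x)$.}
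By \eqref{Abound},
\[
\mathcal T:=\sum_{(r,q)=1}\frac{\phi(r)A_r(s_1)A_r(s_2)}{r^z}=\frac{\zeta_q(1+z+s_1+s_2)^{k^2}\zeta_q(1+z)}{\zeta_q(1+z+s_1)^k\zeta_q(1+z+s_2)^k}\,U_q(s_1,s_2,z),
\]
where $U_q=\prod_{p\nmid q}(1+O(p^{-3/2}))$ is analytic and bounded for $|s_1|,|s_2|\le1/20$ and $\Re z\ge-1/20$. By Parseval once more,
\[
U_q(0,0,0)=\prod_{p\nmid q}\Big(1-\frac1p\Big)^{(k-1)^2}\int_{\Z_p}\omega_{p,0}^2=\Big(\frac q{\phi(q)}\Big)^{k^2}a_k(q).
\]
With $s_1,s_2$ on the circle of radius $1/\cL$,
\[
\Sigma(x)=\frac q{\phi(q)}\frac1{(2\pi i)^3}\oint\!\oint\!\int_{(1)}\zeta_q(1+s_1)^k\zeta_q(1+s_2)^k\,\mathcal T\,\frac{x^{s_1+s_2}R^z}{z(z+1)}\,dz\,ds_1ds_2 .
\]
Move $z$ to the line $\Re z=-1/\log\cL$. There $\mathcal T\ll\cL^\eps(1+|z|)^\eps$ by GRH and \eqref{pq}, so the new integral is $O(\cL^{2k-2+\eps})$. The poles crossed lie inside the circle $|z|=3/\cL$. On this circle we apply \eqref{zq}, together with $\log x=\log X+O(\log\cL)$, and obtain
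\[
\Sigma(x)=\frac{a_k(q)}{(2\pi i)^3}\oint\!\oint\!\oint X^{s_1+s_2}R^z\frac{(z+s_1)^k(z+s_2)^k}{z^2s_1^ks_2^k(z+s_1+s_2)^{k^2}}\,ds_1ds_2dz+O(\cL^{k^2-2+\eps}).
\]
Replacing $(s_1,s_2,z)$ by $(s_1,s_2,-z)/\cL$ turns the main term into $-a_k(q)P_k(c)\cL^{k^2-1}$. The lemma follows from \eqref{MB}.
\end{proof}

\section{Bounding the error term $\cE$}\label{sec:err}

\subsection{Three estimates}

\begin{lemma}\label{E1}
We have $\cE(q;X)\ll X^{1+\eps}$. For any arithmetic progression $\mathcal A\subset[Q,2Q]$,
\[
\sum_{q\in\mathcal A}\cE(q;X)\ll X^\eps R\big(X+|\mathcal A|\sqrt X\big).
\]
\end{lemma}

\begin{lemma}\label{E2}
We have $\sum_{Q\le q\le4Q}|\cE(q;X)|^2\ll X^{3+\eps}Q^{-1/2}$.
\end{lemma}

\begin{lemma}\label{E3}
If $\max(1,Q^{2c-3+\delta})\le H\le Q$, then with $\eta=\delta/100$,
\[
\int_Q^{2Q}\Big|\sum_{y<q\le y+H}\cE(q;X)\Big|\,dy\ll HQ^{1-\eta}X^{1+\eps}.
\]
\end{lemma}

\subsection{Mass near fractions, and a lattice count}
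Fix $g$, and let $\nu$ be the measure $|E_g(\alpha)|\,d\alpha$ on $\mathbb R/\Z$. We may suppose $N\ge1$, since otherwise $E_g=0$. By Parseval and \eqref{Mbound}, the total mass of $\nu$ is $O(X^\eps N)$.

\begin{proposition}\label{mass}
For every integer $d\ge1$ and real $D\ge d$,
\[
\nu\{\alpha:\|d\alpha\|\le D/N\}\ll X^\eps(D+\sqrt N).
\]
\end{proposition}

\begin{proof}
We first show that, for $1\le r,T\le X$,
\begin{equation}\label{arc}
\sum_{\substack{b\bmod r\\(b,r)=1}}\int_{|\beta|\le T/N}|S(b/r+\beta)-M_r(\beta)|^2\,d\beta\ll X^\eps rT .
\end{equation}
Sorting $n$ according to $h=(n,r)$, and writing $\tau$ for the Gauss sum, we have
\[
Z_b(s):=\sum_n\frac{d_k(gn)e(bn/r)}{n^s}=\sum_{hr'=r}\frac{h^{-s}}{\phi(r')}\sum_{\chi\bmod r'}\tau(\overline\chi)\chi(b)\sum_n\frac{d_k(ghn)\chi(n)}{n^s}.
\]
The last series is $L(s,\chi)^k$ times a finite Euler product, which is $O((gh)^\eps)$ in $\Re s\ge1/2$. Since $|\tau(\overline\chi)|^2\le r'$, Cauchy's inequality in $h$ and orthogonality in $b$ give
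\begin{equation}\label{Zb}
\sum_b|Z_b(\tfrac12+it)|^2\ll rX^\eps(1+|t|)^\eps .
\end{equation}
The principal characters contribute the series in \eqref{Aseries}, whose pole produces $M_r(\beta)$. So, with $y=N\beta$,
\[
S(b/r+\beta)-M_r(\beta)=\frac{\sqrt N}{2\pi}\int Z_b(\tfrac12+it)N^{it}\int\Psi(u)e(yu)u^{-1/2+it}\,du\,dt .
\]
For $|y|\le T$, partial integration in $u$ shows that the range $|t|>X^\eps T$ is negligible. After removing it, apply Plancherel's theorem first in $y$ and then in $\log u$. The left side of \eqref{arc} is then $\ll1+\sum_b\int_{|t|\le X^\eps T}|Z_b(\frac12+it)|^2dt$, and \eqref{Zb} proves \eqref{arc}.

In the proposition we may assume $D\le NX^{-2\eps}$, by the bound for the total mass. The set in question is then a disjoint union of arcs $\alpha=b/r+\beta$, with $r\mid d$, $(b,r)=1$ and $|\beta|\le D/(dN)$. On such an arc,
\[
|E_g|\le|S-M_r|^2+2|M_r||S-M_r|+\mathbf 1_{r>\sqrt N}|M_r|^2+\sum_{\substack{r'\le\sqrt N,\ (b',r')=1\\ b'/r'\ne b/r}}|M_{r'}(\alpha-b'/r')|^2,
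\]
where $M_r=M_r(\beta)$. The first term contributes $O(X^\eps D)$ by \eqref{arc}. In the second only $|\beta|\le X^\eps/N$ matters, so by Cauchy's inequality each $r$ contributes $O(X^\eps(N/r)^{1/2}r^{1/2})$. The third contributes $O(X^\eps\sqrt N)$ by \eqref{Mbound}.

In the last term, fractions with $r'\mid d$ are at distance at least $1/(2d)$ from $\alpha$, and are negligible. Those with $r'\nmid d$ are negligible unless $0<\|db'/r'\|\le2X^\eps D/N$. This holds for $O(X^\eps r'D/N)$ classes $b'\bmod r'$, and each contributes $O(X^\eps N/r'^2)$. The sum over $r'$ is $O(X^\eps D)$.
\end{proof}

\begin{proposition}\label{lat}
Let $\Lambda\subset\mathbb R^n$ be a lattice of covolume $1/\rho\ge1$, with $Z$ non-zero points in $[-1,1]^n$. Let $\lambda_1$ and $t$ be the least sup norms of non-zero vectors of $\Lambda$ and of its dual, respectively. Then $Z\ll_n\rho t^{1-n}$; in particular $Z\ne0$ implies $t\ll_n\rho^{1/(n-1)}$. If $n=3$, then also $Z\ll1/\lambda_1+\rho/t$.
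\end{proposition}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_n$ be the successive minima. The theorems of Minkowski and Mahler \cite[Chapter VIII]{Ca} give $\lambda_1\cdots\lambda_n\asymp1/\rho$ and $t\lambda_n\asymp1$, and the former implies $\lambda_n\gg1$. If exactly $j\ge1$ of the minima are at most $1$, then
\[
Z\ll\prod_i(1+1/\lambda_i)\ll\frac1{\lambda_1\cdots\lambda_j}\asymp\rho\lambda_{j+1}\cdots\lambda_n\le\rho\lambda_n^{n-j}.
\]
Both bounds follow.
\end{proof}

\subsection{Proofs of the estimates}
Let $W$ be smooth and even, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $n\ge Q_g$ we have $\widehat E_g(nj)=0$ when $|j|\ge R$, and so
\begin{equation}\label{ker}
\cE_g(n)=\int_0^1E_g(\alpha)\mathcal K(n\alpha)\,d\alpha,\qquad \mathcal K(\theta):=\sum_{j\ne0}W\Big(\frac jR\Big)e(j\theta)\ll1+\frac R{(1+R\|\theta\|)^2}.
\end{equation}
We also fix a Schwartz function $\Phi\ge\mathbf 1_{[0,4]}$ with $\widehat\Phi$ supported in $[-1,1]$.

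\begin{proof}[Proof of Lemma \ref{E1}]
Let $Q_g\le n\le4Q_g$. In \eqref{ker}, use Proposition \ref{mass} with $d=n$ and $D=2^iQ_g$, $i\ge2$. This gives
\begin{equation}\label{ind}
\cE_g(n)\ll X^\eps(N+R\sqrt N),
\end{equation}
and the first claim follows.

The integers $n$ with $gn\in\mathcal A$ form a progression, say with $H_g$ terms and difference $m$. If $H_g\ge2$, then $mR\le2N/H_g$, and
\[
\sum_{gn\in\mathcal A}\cE_g(n)\ll\sum_{j\le R}\int\min\big(H_g,\|mj\alpha\|^{-1}\big)\,d\nu\ll X^\eps R(N+H_g\sqrt N),
\]
by Proposition \ref{mass} with $d=mj$ and $D=2^iN/H_g$, $i\ge1$. If $H_g\le1$, the same bound follows from \eqref{ind}. Now sum over $g$, using $\sum_gH_g\ll X^\eps|\mathcal A|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{E2}]
By Cauchy's inequality over the divisors of $q$, it is enough to show that
\begin{equation}\label{ms}
\sum_{Q_g\le n\le4Q_g}|\cE_g(n)|^2\ll X^\eps N^2\sqrt{RN}.
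\end{equation}
Put $\rho:=4R^2/Q_g=4R^3/N$. If $\rho\gg1$, then $Q_g\ll\sqrt{RN}$, and since $R\ll N$, \eqref{ms} follows from \eqref{ind}. So suppose that $\rho$ is less than a small constant.

Insert \eqref{ker} and the weight $\Phi(n/Q_g)$, and apply Poisson summation in $n$. The left side of \eqref{ms} is $\ll Q_g\iint Z\,d\nu(\alpha)d\nu(\beta)$, where $Z$ counts the non-zero points in $[-1,1]^3$ of the lattice
\[
\Big\{\Big(\frac r{2R},\ \frac s{2R},\ Q_g(r\alpha-s\beta-b)\Big):r,s,b\in\Z\Big\}.
\]
This lattice has covolume $1/\rho$ and $\lambda_1\ge1/(2R)$. Its dual consists of the vectors
\[
\big(2R(n_1-d\alpha),\ 2R(d\beta-n_2),\ d/Q_g\big),\qquad d,n_1,n_2\in\Z .
\]
If $Z\ne0$, then $t\ll\sqrt\rho$, so $t<1$ and the shortest dual vector has $d\ne0$. With $D:=tQ_g\ll\sqrt{RN}$ we have
\[
1\le|d|\le D,\qquad \|d\alpha\|\le D/N,\qquad\|d\beta\|\le D/N .
\]
By Proposition \ref{mass}, the pairs $(\alpha,\beta)$ for which $D$ lies in a given dyadic range have measure $\ll X^\eps D(D+\sqrt N)^2$.

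If $D\ge\sqrt N$, we use $Z\ll\rho/t^2\ll RN/D^2$, and the range contributes $O(X^\eps RND)$. If $D<\sqrt N$, we use $Z\ll1/\lambda_1+\rho/t\ll R+R^2/D$, and it contributes $O(X^\eps(RND+R^2N))$. Altogether $\iint Z\,d\nu\,d\nu\ll X^\eps RN\sqrt{RN}$, which gives \eqref{ms}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{E3}]
If $c\le3/2-\delta/16$, the claim follows from Lemma \ref{E2} and Cauchy's inequality. Otherwise put $H_1:=Q^{2c-3+\delta/4}$, so that
\[
Q^{\delta/8}\le H_1\le Q^{-3\delta/4}\min(H,R).
\]
Let $\psi\ge0$ be smooth and supported in $[0,1]$, with integral $1$. By the first part of Lemma \ref{E1},
\[
\sum_{y<q\le y+H}\cE(q;X)=\int_y^{y+H}\frac1{H_1}\sum_q\psi\Big(\frac{q-u}{H_1}\Big)\cE(q;X)\,du+O(H_1X^{1+\eps}).
\]
The divisors $g>Q^\eta$ make an acceptable contribution by \eqref{ind}. It therefore suffices to show, for $g\le Q^\eta$ and $K:=H_1/g$, that
\begin{equation}\label{goal}
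\int_{Q_g}^{3Q_g}\Big|\frac1K\sum_n\psi\Big(\frac{n-u}K\Big)\cE_g(n)\Big|\,du\ll X^\eps Q^{-\eta}Q_gN .
\end{equation}
For these $g$ we have $R\le Q^{-\eta}\sqrt N$, and hence $\sqrt N\le Q_g$.

\textbf{Step 1: Discarding a set of small mass.}
Let $\mathfrak X$ consist of the $\alpha$ for which some integer $d\ge1$ satisfies
\[
\max(d,N\|d\alpha\|)\le Q^{-\eta}\sqrt N,\qquad\text{or else}\qquad d\le K\ \text{ and }\ \|d\alpha\|\le1/R .
\]
By Proposition \ref{mass}, $\nu(\mathfrak X)\ll X^\eps(Q^{-\eta}N+KQ_g)\ll X^\eps Q^{-\eta}N$.

Given $\alpha$, choose a reduced fraction $b/r$ with $r\le Q_g$ and $|r\alpha-b|\le1/Q_g$. As $n$ runs over an interval of length $r/2$, the points $n\alpha$ are $1/(2r)$-spaced modulo $1$. Thus
\[
\sum_{Q_g\le n\le4Q_g}|\mathcal K(n\alpha)|\ll\frac{Q_g}r(r+R)=Q_g+\frac Nr .
\]
The term $N/r$ matters only when $r\le R$, and then $\|r\alpha\|\le R/N$. By Proposition \ref{mass} again, the part of the integral \eqref{ker} over $\mathfrak X$ contributes $O(Q_g\nu(\mathfrak X)+X^\eps N^{3/2})$ to \eqref{goal}. This is acceptable.

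\textbf{Step 2: The remaining frequencies.}
Let $I(u)$ be the expression inside the absolute value in \eqref{goal}, with \eqref{ker} restricted to $\alpha\notin\mathfrak X$. By Poisson summation,
\[
I(u)=\sum_{r\ne0}\sum_{a\in\Z}W\Big(\frac rR\Big)\int_{[0,1]\setminus\mathfrak X}E_g(\alpha)\widehat\psi\big(K(a-r\alpha)\big)e\big(u(r\alpha-a)\big)\,d\alpha .
\]
With $K_0:=KX^{-\eps}$, the terms having $|r\alpha-a|>1/K_0$ are negligible. Hence
\[
\int\Phi(u/Q_g)|I(u)|^2du\ll1+Q_g\iint_{\alpha,\beta\notin\mathfrak X}Z\,d\nu\,d\nu,
\]
where $Z$ now counts the non-zero points in $[-1,1]^4$ of the lattice of vectors
\[
\Big(\frac r{2R},\ \frac s{2R},\ K_0(r\alpha-a),\ Q_g(r\alpha-a-s\beta+b)\Big),\qquad r,s,a,b\in\Z.
\]
Here $\rho=4R^2/(K_0Q_g)\ll X^\eps Q^{2\eta-\delta/4}$, and the dual vectors are
\[
\Big(2R(n_1-d_1\alpha),\ 2R(d_2\beta-n_2),\ \frac{d_1-d_2}{K_0},\ \frac{d_2}{Q_g}\Big),\qquad d_1,d_2,n_1,n_2\in\Z .
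\]
Suppose $Z\ne0$, so that $t\ll\rho^{1/3}$ and $t<1$. In the shortest dual vector $d_1$ and $d_2$ cannot both vanish. If just one vanished, then $\alpha$ or $\beta$ would satisfy the second condition defining $\mathfrak X$. So, with $D:=2tQ_g$,
\[
1\le|d_1|,|d_2|\le D,\qquad|d_1-d_2|\le tK_0,\qquad\|d_1\alpha\|,\|d_2\beta\|\le D/N .
\]
The first condition defining $\mathfrak X$ forces $D>Q^{-\eta}\sqrt N$. By Proposition \ref{mass}, the pairs with $t$ in a given dyadic range have measure $\ll X^\eps Q^{2\eta}(tQ_g)^3(1+tK_0)$. As $Z\ll\rho/t^3$ and $\rho Q_g^3=4N^2/K_0$, we conclude that
\[
\iint_{\alpha,\beta\notin\mathfrak X}Z\,d\nu\,d\nu\ll X^\eps Q^{2\eta}N^2\big(K_0^{-1}+\rho^{1/3}\big)\ll X^\eps Q^{-2\eta}N^2 .
\]
Cauchy's inequality now gives \eqref{goal}.
\end{proof}

\section{Asymptotic formulas for $v_k$}\label{sec:final}

If $X\le Q$, there are no off-diagonal terms and $\mathcal B\ll X\cL^{2k-2+\eps}$; in this case we set $\cE(q;X)=0$. Combining \eqref{dec} and \eqref{gP} with Lemmas \ref{sym}, \ref{diag} and \ref{off}, we find that for every $q\in[Q,4Q]$ and $\delta\le c^*\le2-\delta$,
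\begin{equation}\label{key}
F_q(c)=a_k(q)\gamma_k(c)+\frac{\cE(q;Y)}{Y\cL^{k^2-1}}+O(\cL^{-1+\eps}),\qquad Y:=Q^{c^*}.
\end{equation}

We also need that $\gamma_k$ has $\kappa$ bounded continuous derivatives. This is contained in work of Basor, Ge and Rubinstein \cite{BGR}, and can be seen as follows. In $\int\gamma_k(c)e^{itc}dc$ with $t\ge1$, insert \eqref{gamma} and deform each path $[0,1]$ into the two vertical rays rising from $0$ and $1$. A term with $j$ variables on the second ray is $O(t^{-j^2-(k-j)^2})$. So the Fourier transform is $O(|t|^{-k^2/2})$, which suffices.

\begin{proof}[Proof of Theorem \ref{T3}]
In case (i), Lemma \ref{E1} gives $\sum_{q\in\mathcal A}\cE(q;Y)\ll|\mathcal A|Y$. In case (ii), Lemma \ref{E3} gives the same bound for $y$ outside a set of the stated measure. Sum \eqref{key} over $\mathcal A$ and use Lemma \ref{sym}(i), noting that $a_k(q)\gamma_k(c)\gg\cL^{-\eps}$.
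\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let
\[
\Gamma(c):=\frac1Q\sum_{Q<q\le2Q}F_q(c)-\widetilde a_k\gamma_k(c).
\]
Since $\xi$ has bounded mean, Lemma \ref{sym}(ii) gives $\Gamma^{(j)}\ll_k1$ for $j\le\kappa$. By Theorem \ref{T3}(i), $\Gamma(c)\to0$ for each fixed $c\in(0,2)$. As $\Gamma'$ is bounded, the convergence is uniform on $[0,2]$.

For $c=2+h$ with $0<h\le1/\kappa$, a finite difference of order $\kappa$ gives
\[
\Gamma(c)=-\sum_{i=1}^\kappa(-1)^i\binom\kappa i\Gamma(c-ih)+O_k(h^\kappa)=o(1)+O_k(h^\kappa),
\]
because each $c-ih$ lies in $[1,2]$. For larger $h$ the same estimate holds because $\Gamma$ is bounded. Parts (i) and (iii) of Lemma \ref{sym} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $Q$ be a power of $2$. Call $q\in[Q,2Q)$ exceptional if $|\cE(q;Y)|>Y$ for some power of two $Y\in(Q,Q^{c_0}]$. By Lemma \ref{E2} there are $O(Q^{c_0-1/2+\eps})$ such $q$, and there are none if $c_0=1$. For every other $q$, \eqref{key} gives
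\begin{equation}\label{last}
F_q(c)=a_k(q)\gamma_k(c)+O(\cL^{-1+\eps})
\end{equation}
whenever $\delta\le c^*\le1$ or $Q^{c^*}$ is one of these $Y$. By Lemma \ref{sym}(ii), \eqref{last} persists within a distance $O(1/\cL)$ of these points. Since $q^c=Q^{c+O(1/\cL)}$, the theorem follows from Lemma \ref{sym}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For a large integer $m$ take $c_0=3/2-1/m$ and $\delta=1/m$. Let $\mathcal Q_m$ be the set of non-exceptional $q$ with $\xi(q)\le\log m$. It has lower density $1-O(1/\log m)$ and contains almost all primes. For large $q\in\mathcal Q_m$, \eqref{last} and Lemma \ref{sym}(ii) give
\[
F_q(c)=a_k(q)\gamma_k(c)+O_k\Big(\frac{\log m}m\Big)\qquad\Big(\frac1m\le c^*\le\frac32+\frac1m\Big),
\]
while $a_k(q)\gg(\log m)^{-k^2}$. If $x_m$ increases fast enough, then $\bigcup_m\big(\mathcal Q_m\cap[x_m,x_{m+1})\big)$ is a set of the required kind.
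\end{proof}

\end{document}
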